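\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Combinatorial projective bundles over K\"ahler manifolds: a sharp criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take arbitrary piecewise polynomials on a smooth projective fan as Chern classes. We give a finite criterion under which the associated projective bundle ring has the K\"ahler package after pullback to every compact K\"ahler manifold. The criterion is also necessary once twists over projective spaces are allowed. The theorem of Larson and Partida on matroids follows as a special case.
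\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the complex toric variety of a smooth projective fan $\Sigma$. A \emph{Chern polynomial} of rank $r$ on $\Sigma$ is an expression
$$f=\zeta^r+\mathfrak c_1\zeta^{r-1}+\dotsb+\mathfrak c_r,$$
where $\mathfrak c_i$ is any real piecewise polynomial on $\Sigma$ which is homogeneous of degree $i$. Each $\mathfrak c_i$ defines a class $c_i\in H^{2i}(X,\R)$. If $Y$ is a connected compact K\"ahler manifold with a holomorphic map to $X$, then we can pull these classes back and form the ring $H^*(Y)[\zeta]/(f)$. We ask when this ring behaves like the cohomology of the projectivization of a nef vector bundle. We do not assume that the $c_i$ come from a vector bundle or a matroid, that $f$ factors on the cones of $\Sigma$, or that a torus acts on $Y$.

Let $M=M^0\oplus\dotsb\oplus M^d$ be a finite-dimensional real vector space with a nondegenerate symmetric form $Q$ that pairs $M^k$ with $M^{d-k}$. A self-adjoint operator $\ell$ of degree $1$ \emph{polarizes} $M$ if the following hold for all $k\le d/2$.
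\begin{enumerate}
\item (Hard Lefschetz) The map $\ell^{d-2k}\colon M^k\to M^{d-k}$ is bijective.
\item (Hodge--Riemann) The form $(-1)^kQ(\ell^{d-2k}x,x')$ is positive definite on $M^k\cap\ker\ell^{d-2k+1}$.
\end{enumerate}
Fix $a\ge0$, and set $H(Y)=\bigoplus_kH^{a+k,k}(Y)$, graded by $k$, with the form $\operatorname{Re}\big(\mathrm i^{a^2}\int_Yx\wedge\overline{x'}\big)$. Every class in the K\"ahler cone $\K_Y$ polarizes $H(Y)$. For $r\ge1$, we give $H(Y)_f=H(Y)[\zeta]/fH(Y)[\zeta]$ the form
\begin{equation}\label{eq:form}
Q(x\zeta^i,x'\zeta^j)=Q(x,s_{i+j-r+1}x'),\qquad\text{where }\textstyle\sum_ks_k=(1+c_1+\dotsb+c_r)^{-1}.
\end{equation}
We say that $H^*(Y)[\zeta]/(f)$ has the \emph{K\"ahler package} with respect to a cone if, for every $a$, each element of the cone polarizes $H(Y)_f$.

\begin{example}\label{ex:matroid}
Let $\mathrm M$ be a matroid, and attach an integral linear form $u_e$ to each of its elements. Suppose that, for each maximal cone $\sigma$, some basis $B_\sigma$ maximizes $\sum_{e\in B}u_e$ at all points of $\sigma$. Then the products $\prod_{e\in B_\sigma}(\zeta-u_e)$ glue to a Chern polynomial. Larson and Partida \cite[Theorem 1.4]{LP} proved that $H^*(X)[\zeta]/(f)$ has the K\"ahler package with respect to $\K_X+\R_{>0}\zeta$ in this case. They also allow $\Sigma$ to be simplicial and to have a lineality space.
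\end{example}

Our criterion uses one lattice vector $\xi$ which is \emph{generic}, meaning that it is not in the span of any wall of $\Sigma$. Let $\sigma$ be a maximal cone. Write $\xi$ in terms of the ray generators of $\sigma$, and let $\sigma^-$ be the face of $\sigma$ spanned by the rays with negative coefficient. Evaluating the polynomials $\mathfrak c_i|_\sigma$ at $\xi$ turns $f$ into a polynomial $f_\sigma\in\R[\zeta]$. If its roots $\lambda_{\sigma,1}\ge\dotsb\ge\lambda_{\sigma,r}$ are real, then we set $f_\sigma^{>y}=\prod_{\lambda_{\sigma,i}>y}(\zeta-\lambda_{\sigma,i})$.

\begin{definition}\label{def:nef}
A Chern polynomial $f$ is \emph{$\xi$-nef} if every $f_\sigma$ is real-rooted and, for each maximal cone $\sigma$ and each $y\in\R$, there is a Chern polynomial $g$ such that
$$g_\sigma=f_\sigma^{>y},\quad\text{and}\quad f_\tau^{>y}\text{ divides }g_\tau\text{ for every maximal cone }\tau\supseteq\sigma^-.$$
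\end{definition}

If $y<\lambda_{\sigma,r}$, then $g=f$ works, and otherwise it is enough to test the roots $y$ of $f_\sigma$. So, once the roots are known, the definition amounts to finitely many systems of linear equations.

\begin{theorem}\label{thm:main}
Suppose that $f$ is $\xi$-nef for some generic $\xi$. Then, for every holomorphic map from a compact K\"ahler manifold $Y$ to $X$, the ring $H^*(Y)[\zeta]/(f)$ has the K\"ahler package with respect to $\K_Y+\R_{>0}\zeta$.
\end{theorem}

There are two convenient ways to check the hypothesis. For $\tau\supseteq\sigma^-$, let $i_\sigma(\tau)$ be the number of rays of $\tau^-$ which are not in $\sigma^-$. Say that $f$ is \emph{split} if $f|_\sigma=\prod_i(\zeta-u_{\sigma,i})$ for real linear forms $u_{\sigma,i}$. A split polynomial satisfies the \emph{wall condition} if, for any adjacent maximal cones $\sigma$ and $\tau$, the forms can be numbered so that each $u_{\sigma,i}-u_{\tau,i}$ is zero on $\sigma\cap\tau$ and nonnegative on $\sigma$.

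\begin{proposition}\label{prop:check}
\leavevmode
\begin{enumerate}
\item Suppose that every $f_\sigma$ is real-rooted, and that $\lambda_{\tau,j}\le\lambda_{\sigma,i}$ whenever $\tau\supseteq\sigma^-$ and $j+i_\sigma(\tau)>i$. Then $f$ is $\xi$-nef.
\item A split Chern polynomial is $\xi$-nef for all generic $\xi$ if and only if it satisfies the wall condition. The polynomials in Example~\ref{ex:matroid} satisfy it.
\end{enumerate}
\end{proposition}

Part (1) reaches Chern classes with no split representative. For rank $2$ on $\PP^n$, it finds the exact threshold at which the K\"ahler package fails; see Example~\ref{ex:rank2}. Split polynomials are the multivalued piecewise linear functions of \cite{Payne}. For toric vector bundles, the wall condition follows from nefness, as in \cite{HMP}; see \cite{KM} for a tropical version. In the split case we can allow singularities.

\begin{corollary}\label{cor:singular}
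Let $\Sigma$ be a complete simplicial rational fan, possibly with a lineality space, and let $f$ be split and satisfy the wall condition. Then the conclusion of Theorem~\ref{thm:main} holds. It also holds for morphisms from irreducible projective varieties $Y$, with intersection cohomology and the ample cone in place of $H^*(Y)$ and $\K_Y$.
\end{corollary}

Taking $Y=X$ and $f$ as in Example~\ref{ex:matroid} recovers \cite[Theorem 1.4]{LP}.

\medskip

We next show that Definition~\ref{def:nef} is forced. Let $\C^*$ act on $X$ through $\xi$ and on $\C^{n+1}$ by scaling, and set $X_n=(X\times(\C^{n+1}\setminus0))/\C^*$. This is a bundle over $\PP^n$ with fiber $X_0=X$. Let $h$ be the hyperplane class. Being equivariant classes, the $\mathfrak c_i$ define classes on each $X_n$.

\begin{theorem}\label{thm:sharp}
For any Chern polynomial $f$ and any generic $\xi$, the following are equivalent.
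\begin{enumerate}
\item The polynomial $f$ is $\xi$-nef.
\item There is $b\in\R$ such that, for every $n$ and every holomorphic map from a compact K\"ahler manifold $Y$ to $X_n$, the ring $H^*(Y)[\zeta]/(f)$ has the K\"ahler package with respect to $\K_Y+\R_{>0}(\zeta+bh)$.
\end{enumerate}
\end{theorem}

The twists cannot be omitted, because $X_0$ only sees the classes $c_i$. For instance, $\mathcal O(2)\oplus\mathcal O(-1)$ and $\mathcal O(1)\oplus\mathcal O$ have the same Chern classes on $\PP^1$. We do not know whether the conclusion of Theorem~\ref{thm:main} alone forces the $c_i$ to be limits of classes with a $\xi$-nef representative. One also cannot replace $H^*(Y)$ by an arbitrary algebra with the K\"ahler package; see Example~\ref{ex:abstract}.

The closest earlier result is due to Li \cite{Li}. He extended \cite{LP}, for the classes of matroids, to smooth projective varieties mapping to a permutohedral variety and to the intersection cohomology of rational projective fans. Larson and Stapledon \cite{LS} and Li and Zheng \cite{LZ} develop consequences of the K\"ahler package for a projective bundle ring, such as its stability under fiber powers and direct sums and the positivity of Schur classes. Theorem~\ref{thm:main} supplies their hypothesis. See also \cite{Spink} for inequalities on toric surfaces.

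The proof does not use the Hodge theory of matroids. We realize $Y$ as a fiber of a manifold with a $\C^*$-action, and we study the equivariant pairing weighted by $e^\ell$. For small $\ell$, its signature records the Hodge--Riemann relations. For large $\ell$, it is governed by the fixed points, where Definition~\ref{def:nef} controls it. A convexity lemma joins the two regimes. The graded form of that lemma is due to Kashiwara and Kawai \cite[Proposition 1.2.2]{KK}; see also \cite{LS,LZ}. Our proof of it is a version of Griffiths' curvature computation for Hodge bundles; compare \cite[Section 2.1]{PC}. The counting argument for Proposition~\ref{prop:check}(2) follows the Morse theory on graphs of Guillemin and Zara \cite{GZ}.

\section{Circle actions and a key estimate}

This section sets up the weighted pairings and recalls what we need about $\C^*$-actions. It ends with an estimate for the determinants of these pairings (Proposition~\ref{prop:key}).

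\subsection{Weighted pairings}

Let $V$ be a finite-dimensional real vector space with a symmetric form $Q$ and a filtration $0=F_{-1}\subseteq F_0\subseteq\dotsb\subseteq F_d=V$. Let a real vector space $\mathfrak a$ act on $V$ by commuting self-adjoint operators which send $F_k$ into $F_{k+1}$. For $\ell\in\mathfrak a$, set
$$Q_\ell(x,x')=Q(e^\ell x,x'),\qquad\Delta_k(\ell)=\det(Q_\ell|_{F_k}),$$
where the determinant is taken in a fixed basis. We call $\ell$ \emph{positive} if every $\Delta_k(\ell)$ is nonzero and $(-1)^kQ_\ell$ is positive definite on the $Q_\ell$-orthogonal complement $G_k$ of $F_{k-1}$ in $F_k$. The positive locus is a union of connected components of $\{\prod_k\Delta_k\ne0\}$.

\begin{lemma}\label{lem:convex}
Each connected component of the positive locus is convex, and each $\log|\Delta_k|$ is concave on it.
\end{lemma}

\begin{proof}
Let $\ell$ be positive, let $\kappa\in\mathfrak a$, and let $\Pi$ be the $Q_\ell$-orthogonal projection onto $F_k$. Then $\Delta_k(\ell+\epsilon\kappa)=\Delta_k(\ell)\det(\Pi e^{\epsilon\kappa}|_{F_k})$. The operator $T_k=(1-\Pi)\kappa\Pi$ sends $G_k$ to $G_{k+1}$ and kills the other $G_j$. Its $Q_\ell$-adjoint is $\Pi\kappa(1-\Pi)$. Since $Q_\ell$ is definite of opposite signs on $G_k$ and $G_{k+1}$, we get
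\begin{equation}\label{eq:hessian}
\partial_\kappa^2\log|\Delta_k|=\tr\big(\Pi\kappa(1-\Pi)\kappa\Pi\big)=-\|T_k\|^2,
\end{equation}
with the Hilbert--Schmidt norm for the inner product $\bigoplus_j(-1)^jQ_\ell|_{G_j}$.

Let $C$ be the component of $\ell$, and let $\Delta=\prod_k|\Delta_k|$. The set of $\ell'\in C$ with $[\ell,\ell']\subseteq C$ is open. By \eqref{eq:hessian}, $\Delta\ge\min(\Delta(\ell),\Delta(\ell'))$ on each such segment. This bound passes to limits, so the set is also closed in $C$, and hence equals $C$.
\end{proof}

We will apply this through the following observation.
\begin{itemize}
\item[($*$)] Let $\Delta$ be a nonzero real analytic function on an open convex set. If $|\Delta|$ is a pointwise limit of log-concave functions on each segment, then $\Delta$ has no zeros.
\end{itemize}
Indeed, every point lies between two points at which $\Delta$ is nonzero.

\begin{lemma}\label{lem:graded}
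Let $M$ be graded as in the introduction, with $F_k=M^{\le k}$, and let $\ell$ have degree $1$. Then $\ell$ is positive if and only if it polarizes $M$. For such $\ell$ and $k\le d/2$, we have
$$\Delta_k(\ell)=C_k\prod_{j\le k}\det\big(Q(\ell^{d-2j}\cdot,\cdot)|_{M^j}\big),$$
where $C_k\ne0$ does not depend on $\ell$.
\end{lemma}

\begin{proof}
If $x\in M^k$ and $\ell^{d-2k}x=0$, then $x$ is $Q_\ell$-orthogonal to $F_k$. So positivity implies Hard Lefschetz. Given Hard Lefschetz, $M$ is an orthogonal sum of strings $x,\ell x,\dotsc,\ell^mx$, where $x\in M^j$, $m=d-2j$, and $Q(\ell^mx,x)=\pm1$. On a string, $Q_\ell$ has the matrix $Q(\ell^mx,x)\cdot(1/(m-i-i')!)_{0\le i,i'\le m}$. The leading minor of size $k+1$ of $(1/(m-i-i')!)$ has sign $(-1)^{\binom{k+1}2}$. To see this, reverse its columns to obtain the determinantal formula for the number of standard tableaux of shape $(m-k)^{k+1}$, up to a positive factor. The string therefore contributes the sign $(-1)^kQ(\ell^mx,x)$ to $G_{j+k}$, which proves the equivalence.

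In a basis of strings, the determinants on both sides of the formula are nonzero constants which depend only on the $\dim M^j$. A graded change of basis scales both sides by the same factor.
\end{proof}

Now let $N$ be a finitely generated free graded $\R[h]$-module with a symmetric $\R[h]$-valued form of degree $-d$. Assume that $N/hN$ lives in degrees $0,\dotsc,d$ and that its induced form is nondegenerate. Let $\mathfrak a$ act on $N$ by commuting self-adjoint $\R[h]$-linear operators of degree $1$. We give $N_n=N/h^{n+1}N$ the form obtained by taking the coefficient of $h^n$. We filter $V=N/(h-1)N$ by the images $F_k\cong N^k$ of the graded pieces.

\begin{lemma}\label{lem:compare}
Let $\mathcal C\subseteq\mathfrak a$ be an open convex cone, some element of which polarizes $N_0$.
\begin{enumerate}
\item If every element of $\mathcal C$ is positive on $V$, then every element of $\mathcal C$ polarizes $N_0$.
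\item Suppose that, for each segment in $\mathcal C$ and all large $n$, the operator $\ell+nh$ polarizes $N_n$ for all $\ell$ in the segment. Then every element of $\mathcal C$ is positive on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x,x'\in N$ are homogeneous of degrees $k,k'$, then
\begin{equation}\label{eq:scaling}
\lim_{\epsilon\to0^+}\epsilon^{k+k'-d}\,Q^V_{\epsilon\ell}(x,x')=Q^{N_0}_\ell(x,x').
\end{equation}
In (1), each $|\Delta_k^{N_0}|$ is therefore a limit of log-concave functions on $\mathcal C$. It has no zeros by ($*$), and Lemma~\ref{lem:graded} finishes the proof.

In (2), take $n\ge d\ge k$, so that $N_n^k=F_k$. Up to a constant, the form $Q((\ell+nh)^{d+n-2k}\cdot,\cdot)$ on this space is $Q^V((1+\ell/n)^{d+n-2k}\cdot,\cdot)$, which tends to $Q^V_\ell$. By Lemmas~\ref{lem:convex} and~\ref{lem:graded}, $\prod_k|\Delta_k^V|$ is a limit of log-concave functions on each segment. By \eqref{eq:scaling}, some element of $\mathcal C$ is positive on $V$. Now apply ($*$).
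\end{proof}

\subsection{Projective bundles}

Let $f=\zeta^r+c_1\zeta^{r-1}+\dotsb+c_r$, where the $c_i$ are self-adjoint operators on $V$ which commute with each other and with $\mathfrak a$, and $c_iF_k\subseteq F_{k+i}$. We give $V_f=V[\zeta]/fV[\zeta]$ the form \eqref{eq:form} and the filtration $\bigoplus_{j<r}\zeta^jF_{k-j}$. The next lemma is a weighted version of \cite[Remark 3.5]{LP}.

\begin{lemma}\label{lem:small}
Let $K\subset\mathfrak a$ be a compact set of positive elements. For all small $t>0$ and all $\ell\in K$, the element $\ell+t\zeta$ is positive on $V_f$.
\end{lemma}

\begin{proof}
As $t\to0$, we have $t^{1-r}Q_{\ell+t\zeta}(x(t\zeta)^i,x'(t\zeta)^j)\to Q_\ell(x,x')/(r-1-i-j)!$, uniformly on $K$. The limit is the tensor product of $Q_\ell$ with the form $Q_\zeta$ on $\R[\zeta]/(\zeta^r)$. The latter is positive by Lemma~\ref{lem:graded}. Tensoring the two decompositions $\bigoplus G_k$ shows that the limit has the required signs, and this is an open condition.
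\end{proof}

When the base is a point, $f$ lies in $\R[\zeta]$. The determinant $\Delta_{j-1}(t\zeta)$ is then
$$A_j(t)=\det\big(\Res\,\zeta^{i+i'}e^{t\zeta}/f\big)_{0\le i,i'<j},$$
where $\Res$ denotes the sum of all residues in $\C$.

\begin{lemma}\label{lem:point}
The functions $A_1,\dotsc,A_r$ have no zeros on $(0,\infty)$ if and only if $f$ has real roots $\lambda_1\ge\dotsb\ge\lambda_r$. In that case, for each $t_0>0$, the function $|A_j(t)|e^{-t(\lambda_1+\dotsb+\lambda_j)}$ and its reciprocal are bounded by polynomials on $[t_0,\infty)$.
\end{lemma}

\begin{proof}
For distinct real roots, the Cauchy--Binet formula and the Duistermaat--Heckman formula \cite{DH} give
$$(-1)^{\binom j2}A_j(t)=\sum_{|I|=j}\frac{e^{t\sum_{i\in I}\lambda_i}}{\prod_{i\in I,\,i'\notin I}(\lambda_i-\lambda_{i'})}=t^{j(r-j)}\int e^{t\tr(\Lambda U)}\,dU.$$
Here $\Lambda=\operatorname{diag}(\lambda_i)$, and $dU$ is a fixed invariant positive measure on the Grassmannian of rank $j$ orthogonal projections of $\C^r$. By continuity, the outer terms also agree for repeated roots. The maximum of $\tr(\Lambda U)$ is $\lambda_1+\dotsb+\lambda_j$, and the integrand is within a constant factor of its maximum on a ball of radius $1/t$. This gives the nonvanishing and both bounds.

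Conversely, $A_j$ is the Wronskian of $w,w',\dotsc,w^{(j-1)}$, where $w=\Res\, e^{t\zeta}/f$ solves $f(d/dt)w=0$. By P\'olya's theorem \cite{Polya}, if these Wronskians have no zeros on an interval, then a nonzero solution has fewer than $r$ zeros there. A nonreal root $\alpha+\mathrm i\beta$ would give the solution $e^{\alpha t}\sin\beta t$.
\end{proof}

\subsection{Circle actions}

By a \emph{$\C^*$-manifold} we mean a connected compact K\"ahler manifold $Z$ with a holomorphic $\C^*$-action that has a fixed point. Let $N(Z)=\bigoplus_kH^{a+k,k}_{\C^*}(Z)$. This is a module over $\R[h]$, where $h$ is the class of the standard character, and equivariant integration gives it a form. For a component $P$ of the fixed locus, let
$$W_P=\{z\in Z:\lim_{s\to0}s\cdot z\in P\},\qquad i_P=\operatorname{codim}W_P.$$
We use the following standard facts \cite{Frankel,CS,Fujiki,AB}.
\begin{enumerate}
\item[(a)] Every K\"ahler class has an equivariant lift $\omega$. We have $\omega|_P=\omega_P+\mu(P)h$, where $\omega_P$ is K\"ahler and the moment map $\mu$ strictly increases along nontrivial orbits as $|s|\to0$.
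\item[(b)] The set $W_P$ is a submanifold which is Zariski open in its analytic closure, and the limit map $W_P\to P$ extends meromorphically to $\overline{W_P}$.
\item[(c)] The module $N(Z)$ is free, $N(Z)_0=H(Z)$, and $\dim H(Z)^k=\sum_P\dim H(P)^{k-i_P}$.
\item[(d)] Restriction identifies $V(Z)=N(Z)/(h-1)$ with the orthogonal sum $\bigoplus_PH(P)$. The form on the summand $H(P)$ is twisted by the inverse of the equivariant Euler class of the normal bundle of $P$.
\end{enumerate}

For small $\epsilon$, the set $W_P\cap\{\mu\ge\mu(P)-\epsilon\}$ is a compact disc bundle over $P$. So every fixed component $P'\ne P$ which meets $\overline{W_P}$ has $\mu(P')<\mu(P)$. Take a functorial, and hence equivariant, resolution \cite{BM} of the closure of the graph of $W_P\to P$. Given $\gamma\in H(P)^k$, pull it back to this resolution and push it forward to $Z$. We obtain a class $\alpha_{P,\gamma}\in N(Z)^{k+i_P}$ which vanishes on the fixed components disjoint from $\overline{W_P}$. Its restriction to $P$ is $\gamma$ times the Euler class of the normal bundle of $W_P$. Let $\gamma$ run over homogeneous bases of the $H(P)$. The $\alpha_{P,\gamma}$ are independent by triangularity, so (c) shows that they are an $\R[h]$-basis of $N(Z)$.

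\begin{proposition}\label{prop:base}
Every equivariant K\"ahler class $\omega$ is positive on $V(Z)$.
\end{proposition}

\begin{proof}
Let $Z_n=(Z\times(\C^{n+1}\setminus0))/\C^*$, so that $H(Z_n)=N(Z)_n$. If $s>0$ and $s\mu+n>0$ on $Z$, then $s\omega+nh$ is a K\"ahler class on $Z_n$, as it comes from a K\"ahler reduction of $Z\times\C^{n+1}$. Apply Lemma~\ref{lem:compare}(2) to the ray spanned by $\omega$.
\end{proof}

\subsection{A determinant estimate}\label{ssec:key}

It is convenient to allow $X$ to be any smooth projective variety with a $\C^*$-action that has finitely many fixed points. Let $f\in H^*_{\C^*}(X,\R)[\zeta]$ be monic and homogeneous. Restricting to a fixed point $p$ and setting $h=1$ gives $f_p\in\R[\zeta]$. We call $f$ \emph{nef for the action} if every $f_p$ is real-rooted and, for all $p$ and $y$, there is a monic homogeneous $g$ with $g_p=f_p^{>y}$ and $f_q^{>y}\mid g_q$ for all fixed points $q\in\overline{W_p}$. For toric $X$ this is Definition~\ref{def:nef}. Indeed, piecewise polynomials surject onto $H^*_{\C^*}(X,\R)$, and $\overline{W_\sigma}$ is the orbit closure of $\sigma^-$.

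Let $\phi\colon Z\to X$ be an equivariant holomorphic map from a $\C^*$-manifold, and let $\omega$ be an equivariant K\"ahler class on $Z$. We consider the determinants $\Delta_k$ on $V(Z)_f$.

\begin{proposition}\label{prop:key}
Suppose that $f$ is nef for the action. For all $t_0,K>0$, there is $s_0$ such that $\Delta_k(s\omega+t\zeta)\ne0$ for all $k$ whenever $s\ge s_0$ and $t_0\le t\le Ks$.
\end{proposition}

\begin{proof}
Each fixed component $P$ maps to a point, so (d) gives an orthogonal decomposition
$$V(Z)_f=\bigoplus_PV_P,\qquad V_P=H(P)\otimes\R[\zeta]/(f_{\phi(P)})=\bigoplus_\lambda V_{P,\lambda},$$
where $\omega-\mu(P)$ and $\zeta-\lambda$ are nilpotent on $V_{P,\lambda}$.

Fix $P$, put $p=\phi(P)$, and let $0\le j<r$. Let $y=\lambda_{p,j+1}$, and let $g$ be the polynomial provided for $p$ and $y$. Its degree $m$ is at most $j$. Set
$$x_{P,\gamma,j}=\alpha_{P,\gamma}\cdot g\cdot(\zeta-yh)^{j-m}.$$
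This is a polynomial in $\zeta$ with leading term $\alpha_{P,\gamma}\zeta^j$. So the $x_{P,\gamma,j}$ with $i_P+\deg\gamma+j\le k$ are a basis of $F_k$. We have $\phi(\overline{W_P})\subseteq\overline{W_p}$. Therefore $x_{P,\gamma,j}$ can have a nonzero component in $V_{P',\lambda}$ only if
\begin{equation}\label{eq:support}
\lambda\le\lambda_{p,j+1},\quad\text{and either }P'=P\text{ or }\mu(P')<\mu(P).
\end{equation}
Its component in $V_P$ is $\alpha_{P,\gamma}|_P\otimes\prod_{i\le j}(\zeta-\lambda_{p,i})$.

Up to a nonzero factor, $\Delta_k(s\omega+t\zeta)$ is the $Q$-Gram determinant of the vectors
$$\hat x_{P,\gamma,j}=\exp\Big(\tfrac s2(\omega-\mu(P))+\tfrac t2(\zeta-\lambda_{p,j+1})\Big)x_{P,\gamma,j}.$$
By \eqref{eq:support}, there are $C,\delta>0$ with the following property for all $s\ge1$ and $t\ge0$. The component of $\hat x_{P,\gamma,j}$ in $V_P$ is $O((s+t)^C)$, and its other components are $O((s+t)^Ce^{-\delta s})$. After increasing $C$, the Gram determinant is
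\begin{equation}\label{eq:blocks}
\prod_PD_P(s,t)+O\big((s+t)^Ce^{-\delta s}\big),
\end{equation}
where $D_P$ is the Gram determinant of the components in $V_P$ of the vectors indexed by $P$.

The matrix defining $D_P$ is the restriction of a tensor product of two forms to the indices with $\deg\gamma+j\le k-i_P$. The first form is $Q(\theta e^{s\omega_P}\gamma,\gamma')$ on $H(P)$. Here $\theta$ is a ratio of Euler classes, so its constant term $\theta_0$ is nonzero. After multiplying by $s^{\deg\gamma+\deg\gamma'-\dim P+a}$, this form tends to $\theta_0Q_{\omega_P}$ as $s\to\infty$. By Lemma~\ref{lem:graded}, its determinant on each $H(P)^{\le i}$ is a nonzero polynomial in $s$. The second form has leading minors $A_j(t)e^{-t(\lambda_{p,1}+\dotsb+\lambda_{p,j})}$, where $A_j$ is formed from $f_p$.

Applying the Gram--Schmidt process in each factor expresses $D_P$ as a product of integer powers of these two kinds of minors. By Lemma~\ref{lem:point}, $1/|D_P|$ is bounded by a polynomial in $s+t$ when $s$ is large and $t\ge t_0$. If also $t\le Ks$, then the first term of \eqref{eq:blocks} dominates for large $s$.
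\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}

We keep the setting of Section~\ref{ssec:key}, and we first treat manifolds with an action.

\begin{theorem}\label{thm:weighted}
Suppose that $f$ is nef for the action. For all $s,t>0$, the element $s\omega+t\zeta$ is positive on $V(Z)_f$ and polarizes $H(Z)_f$.
\end{theorem}

\begin{proof}
Consider the positive locus in the $(s,t)$-plane. By Proposition~\ref{prop:base} and Lemma~\ref{lem:small}, for each compact interval $I\subset(0,\infty)$ it contains some $I\times(0,\epsilon_I)$. These sets lie in a single component $C$, whose closure contains the ray $[0,\infty)\times\{0\}$. Choose $t_0>0$ with $(1,t_0)\in C$. By Lemma~\ref{lem:convex}, $C$ is open and convex, so it contains $(s,t_0)$ for all $s\ge1$.

For each $K$, the region in Proposition~\ref{prop:key} is connected, meets $C$, and contains no zero of any $\Delta_k$. So it lies in $C$. Thus every ray from the origin into the open quadrant eventually lies in $C$. As $0\in\overline C$, convexity shows that $C$ contains the open quadrant.

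By Lemmas~\ref{lem:graded} and~\ref{lem:small}, $\omega+t\zeta$ polarizes $H(Z)_f$ for small $t>0$. The second assertion now follows from Lemma~\ref{lem:compare}(1).
\end{proof}

We need two known results about the boundary of a polarizing cone.

\begin{proposition}\label{prop:known}
Let $\mathcal C$ be an open convex cone in a space of commuting self-adjoint operators of degree $1$ on $M$. Suppose that every element of $\mathcal C$ polarizes $M$, and let $\eta,\eta'\in\overline{\mathcal C}$.
\begin{enumerate}
\item \cite[Lemma 1.16]{CKS}, \cite[Theorem 2.1.5]{KK} Every element of $\mathcal C$ polarizes $M/\ker\eta$, equipped with the form $Q(\eta\,\cdot,\cdot)$.
\item \cite[Theorem 3.3]{CK}, \cite[Theorems 1.4 and 1.5]{AHL} The rank of each power of $\eta+t\eta'$ is independent of $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The argument applies to any $X$ and $f$ as in Section~\ref{ssec:key} with $f$ nef for the action. Let $\phi\colon Y\to X$ be the given map, and consider
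$$\{(z,s,s\cdot\phi(z)):z\in Y,\ s\in\C^*\}\subseteq Y\times\PP^1\times X.$$
Its closure is analytic, because the action on $X$ is algebraic. The closure is invariant under the action of $\C^*$ on the last two factors. Let $Z$ be a functorial resolution of it. Since $Z$ is obtained by equivariant blow-ups, it is K\"ahler and has a fixed point. It maps equivariantly to $X$. By Theorem~\ref{thm:weighted}, the cone $\K_Z+\R_{>0}\zeta$ polarizes $H(Z)_f$.

The fiber of $Z\to\PP^1$ over $1$ is $Y$, and the map $Z\to X$ restricts to $\phi$ on it. Its class $\eta$ lies in $\overline{\K_Z}$. The projection $\pi\colon Z\to Y$ is a retraction, so $H(Z)\to H(Y)$ is surjective. Poincar\'e duality then identifies $H(Z)_f/\ker\eta$ with $H(Y)_f$, compatibly with the forms. Finally, every $\omega\in\K_Y$ is the restriction of a K\"ahler class on $Z$: take $\pi^*(\omega-\epsilon\omega'|_Y)+\epsilon\omega'$ with $\omega'\in\K_Z$ and $\epsilon>0$ small. Proposition~\ref{prop:known}(1) finishes the proof.
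\end{proof}

\subsection{Checking the criterion}

Fix a strictly convex piecewise linear function on $\Sigma$. Let $\mu(\tau)$ be the value at $\xi$ of its linear extension from the maximal cone $\tau$. Crossing the wall of $\tau$ opposite to a ray increases $\mu$ exactly when that ray lies in $\tau^-$. Among the maximal cones containing $\sigma^-$, the cone $\sigma$ is the unique maximum of $\mu$, and it is the only one with $i_\sigma(\tau)=0$. We represent $h$ by a linear form with $h(\xi)=1$.

\begin{proof}[Proof of Proposition~\ref{prop:check}]
Fix $\sigma$ and $y$, and let $m=\deg f_\sigma^{>y}$. We may assume that $m<r$, so $y\ge\lambda_{\sigma,m+1}$. Below, $\tau$ ranges over the maximal cones containing $\sigma^-$.

(1) Let $x_\tau$ be the product of the Courant functions of the rays of $\tau^-$ which are not in $\sigma^-$. It has degree $i_\sigma(\tau)$, and its value at $\tau$ is nonzero. Its value at any other $\tau'\supseteq\sigma^-$ is zero unless $\mu(\tau')<\mu(\tau)$. Start with $g=\prod_{i\le m}(\zeta-\lambda_{\sigma,i}h)$, and run through the $\tau\ne\sigma$ in decreasing order of $\mu$. If $j=m+1-i_\sigma(\tau)$ is positive, then subtract from $g$ the product of $x_\tau$ with a form of degree $j-1$ in $\zeta$ and $h$, chosen so that $\prod_{i\le j}(\zeta-\lambda_{\tau,i})$ divides $g_\tau$. This keeps $g$ monic and does not affect the earlier cones. By hypothesis, $\lambda_{\tau,i}>y$ implies that $i\le m+1-i_\sigma(\tau)$. So the final $g$ works.

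(2) Assume the wall condition, and number the forms so that $u_{\tau,i}(\xi)=\lambda_{\tau,i}$. Let $R$ be the ring of polynomial functions, and let $A$ be the ring of piecewise polynomials on the cones containing $\sigma^-$. Then $A$ is the torus-equivariant cohomology of the orbit closure of $\sigma^-$, so $L=A[\zeta]/(f)$ has Hilbert series
\begin{equation}\label{eq:hilb}
\operatorname{Hilb}(R)\sum_\tau\sum_{i=1}^rz^{i_\sigma(\tau)+i-1}.
\end{equation}
Order the pairs $(\tau,i)$ by decreasing $\lambda_{\tau,i}$ and then by decreasing $\mu(\tau)$. Break the remaining ties so that $(\tau,i)$ precedes $(\tau,i+1)$. Let $L_{\tau,i}$ consist of the $x\in L$ such that, for every $\tau'$, the restriction $x|_{\tau'}\in R[\zeta]$ is divisible by the product of the $\zeta-u_{\tau',j}$ with $(\tau',j)$ preceding $(\tau,i)$. These submodules form a decreasing filtration of $L$. The $R$-linear map
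$$\psi_{\tau,i}\colon L_{\tau,i}\to R,\qquad x\mapsto\frac{x|_\tau}{\prod_{j<i}(\zeta-u_{\tau,j})}\bigg|_{\zeta=u_{\tau,i}}$$
lowers degrees by $i-1$. Its kernel is the next submodule, or zero for the last pair.

Let $\tau'\supseteq\sigma^-$ be adjacent to $\tau$, with $\mu(\tau')>\mu(\tau)$. Let $\beta$ be a linear form which is zero on $\tau\cap\tau'$ and positive on $\tau'$, so that $\beta(\xi)>0$. The wall condition gives a permutation $\nu$ with $u_{\tau',\nu(j)}\in u_{\tau,j}+\R_{\ge0}\beta$. For $j\le i$, the pair $(\tau',\nu(j))$ therefore precedes $(\tau,i)$. Since $x|_\tau\equiv x|_{\tau'}$ modulo $\beta$, the product $\prod_{j\le i}(\zeta-u_{\tau,j})$ divides $x|_\tau$ modulo $\beta$. Hence $\beta$ divides $\psi_{\tau,i}(x)$.

There are $i_\sigma(\tau)$ such forms $\beta$, and they are linearly independent. So the image of $\psi_{\tau,i}$ lies in the ideal generated by their product. Comparing with \eqref{eq:hilb}, it must equal this ideal for every pair. In particular, there is $g\in L_{\sigma,m+1}$ of degree $m$ with $\psi_{\sigma,m+1}(g)=1$. This $g$ is monic, $g_\sigma=f_\sigma^{>y}$, and $f_\tau^{>y}\mid g_\tau$ for all $\tau$. Its coefficients extend to $\Sigma$, so $f$ is $\xi$-nef.

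Conversely, suppose that $f$ is split and $\xi$-nef for all generic $\xi$. Let $\sigma$ and $\tau$ be adjacent, and let $\beta$ be zero on $\sigma\cap\tau$ and positive on $\sigma$. If $\beta(\xi)>0$, then $\tau\supseteq\sigma^-$, so $\deg f_\tau^{>y}\le\deg f_\sigma^{>y}$ for all $y$. That is, $\lambda_{\tau,i}\le\lambda_{\sigma,i}$ for all $i$. Take the direction of $\xi$ close to a general point of $\ker\beta$. By the continuity of $f$, the forms $u_{\sigma,i}$ and $u_{\tau,i}$ then agree on $\ker\beta$. So they differ by a nonnegative multiple of $\beta$.

Finally, consider adjacent cones in Example~\ref{ex:matroid}. By \cite{Brualdi}, there is a bijection $\nu\colon B_\sigma\setminus B_\tau\to B_\tau\setminus B_\sigma$ such that each $B_\sigma-e+\nu(e)$ is a basis. So $u_e-u_{\nu(e)}\ge0$ on $\sigma$. The sum of these differences is zero on $\sigma\cap\tau$, and hence so is each of them.
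\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:singular}]
Choose a smooth projective pointed refinement of $\Sigma$, with toric variety $X'$. The wall condition is preserved, since each new wall either lies in an old wall or meets the interior of an old maximal cone. Let $Y'$ be a resolution of a component of $Y\times_XX'$ which dominates $Y$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:check}, the cone $\K_{Y'}+\R_{>0}\zeta$ polarizes $H(Y')_f$.

Let $M$ be $H(Y)$, or its analogue in intersection cohomology, and let $\omega$ be K\"ahler or ample on $Y$. Then $\omega$ polarizes $M$. Moreover, up to a shift, $M$ is a direct summand of $H(Y')$ compatibly with $\omega$ and the $c_i$. For manifolds this follows from the projection formula, and for varieties both facts follow from \cite{Saito}; see \cite[Example 1.1]{AHL}. By Proposition~\ref{prop:known}(2), the powers of $\omega+t\zeta$ have constant rank on $H(Y')_f$ for $t>0$. Rank is lower semicontinuous, so they also have constant rank on each graded piece of the summand $M_f$. By Lemma~\ref{lem:small}, $\omega+t\zeta$ polarizes $M_f$ for small $t$. Hard Lefschetz therefore holds for all $t>0$, and the Hodge--Riemann relations follow by continuity.
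\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

The converse rests on a comparison of growth rates.

\begin{lemma}\label{lem:growth}
Suppose that $\ell$ has real eigenvalues on $V$, and that $s\ell$ is positive for all $s>0$. Let $v$ span the top exterior power of $F_m$, and fix a norm on the corresponding exterior power of $V$. Then
$$\log|\Delta_m(s\ell)|=\log\|e^{s\ell/2}v\|^2+O(\sqrt s)\quad\text{as }s\to\infty.$$
\end{lemma}

\begin{proof}
Let $\Pi_k$ be the $Q$-orthogonal projection onto $e^{s\ell/2}F_k$. By positivity, $\|x\|_s^2=\sum_k(-1)^kQ((\Pi_k-\Pi_{k-1})x,x)$ defines a Euclidean norm. With the induced norm on the exterior power, $\|e^{s\ell/2}v\|_s^2=|\Delta_m(s\ell)|$. We have
$$\tfrac d{ds}\Pi_k=\tfrac12\big((1-\Pi_k)\ell\,\Pi_k+\Pi_k\ell(1-\Pi_k)\big).$$
By \eqref{eq:hessian}, this has norm at most $\rho_k(s)$, where $\rho_k^2=-\frac{d^2}{ds^2}\log|\Delta_k(s\ell)|$. Hence $|\frac d{ds}\log\|x\|_s^2|\le2\sum_k\rho_k$ for $x\ne0$. The function $\Delta_k(s\ell)$ is a sum of polynomials times real exponentials, so its logarithmic derivative converges as $s\to\infty$. Thus $\int_1^\infty\rho_k^2<\infty$. By the Cauchy--Schwarz inequality, $\|\cdot\|_s$ and $\|\cdot\|_1$ differ by a factor of at most $e^{O(\sqrt s)}$.
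\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Assume (1). Choose $b$ so that $b+\lambda_{\sigma,i}>0$ for all $\sigma$ and $i$. Replacing $\zeta+bh$ by $\zeta$, we may assume that $b=0$. Choose integers $0<w_0<\dotsb<w_n$ with $w_j\min\lambda_{\sigma,i}>w_{j-1}\max\lambda_{\sigma,i}$. Let $s\in\C^*$ act on $X_n$ by scaling the $j$th coordinate of $\C^{n+1}$ by $s^{-w_j}$. The fixed points are the pairs $(p,j)$. The classes in $H^*_{\C^*}(X)$ induce equivariant classes for this action, and the roots of $f$ at $(p,j)$ are the $w_j\lambda_{p,i}$. The fixed points in $\overline{W_{(p,j)}}$ are the $(q,j)$ with $q\in\overline{W_p}$, together with some $(q,j')$ with $j'<j$.

Suppose that $y$ is at least the smallest root at $(p,j)$. Then no root at any $(q,j')$ with $j'<j$ exceeds $y$. So the polynomial $g$ provided on $X$ for $p$ and $y/w_j$ works for $(p,j)$ and $y$. For smaller $y$ we take $g=f$. Thus $f$ is nef for the action on $X_n$, and the proof of Theorem~\ref{thm:main} gives (2).

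Now assume (2), and take $a=0$ and real coefficients. Let $Z\subseteq X$ be a torus orbit closure, with an equivariant K\"ahler class $\omega$. Apply (2) to $Y=Z_n$. For $(s,t)$ in a compact subset of the open quadrant and $n$ large, it shows that
$$s\omega+t\zeta+nh=\big(s\omega+(n-tb)h\big)+t(\zeta+bh)$$
polarizes $H(Z_n)_f$. By Lemma~\ref{lem:compare}(2), $s\omega+t\zeta$ is positive on $V=V(Z)_f$ for all $s,t>0$. Taking $Z$ to be a fixed point, Lemma~\ref{lem:point} shows that every $f_p$ is real-rooted.

Next take $Z=\overline{W_p}$, so that $p$ is the unique maximum of $\mu$ on $Z$. Let $y$ be a root of $f_p$, and let $m=\deg f_p^{>y}$. Let $v$ span the top exterior power of $F_m$. The decomposition $V=\bigoplus V_{q,\lambda}$ splits the exterior algebra of $V$ into the pieces $\bigotimes\bigwedge^{n_{q,\lambda}}V_{q,\lambda}$. Let $\mathcal N$ be the set of tuples $\mathbf n=(n_{q,\lambda})$ for which $v$ has a nonzero component. Lemma~\ref{lem:growth} gives
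$$\lim_{K\to\infty}\frac1K\log|\Delta_m(Ks\omega+Kt\zeta)|=\max_{\mathbf n\in\mathcal N}\sum_{q,\lambda}n_{q,\lambda}\big(s\mu(q)+t\lambda\big).$$
The left side is concave on the open quadrant, and the right side is convex. So both are linear, and a single $\mathbf n$ attains the maximum for all $s,t>0$.

Consider the sum of the $V_{q,\lambda}$ for which $s\mu(q)+t\lambda$ exceeds a given number. For any tuple in $\mathcal N$, the sum of the corresponding entries is at most the rank of the projection of $F_m$ to this space. An echelon basis of $F_m$ shows that some tuple attains all of these bounds at once. Hence our $\mathbf n$ attains them, for all $s,t>0$.

First let $t\ll s$, so that the spaces $V_{p,\lambda}$ come first. The image of $F_m$ in $\R[\zeta]/(f_p)$ consists of the polynomials of degree at most $m$. Its projections to $\bigoplus_{\lambda>y}V_{p,\lambda}$ and $\bigoplus_{\lambda\ge y}V_{p,\lambda}$ have ranks $m$ and $m+1$. So $n_{p,y}=1$.

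Now let $s\ll t$. The spaces which precede $V_{p,y}$ are exactly the $V_{q,\lambda}$ with $\lambda>y$, and no other space ties with it. Since $n_{p,y}=1$, there is $g\in F_m$ which has zero component in all of these spaces and a nonzero component in $V_{p,y}$. Then $f_q^{>y}\mid g_q$ for all $q\in Z$, and $g_p$ is a nonzero polynomial of degree at most $m$. After scaling, $g_p=f_p^{>y}$. The coefficients of $g$ lift to piecewise polynomials on $\Sigma$, which proves (1).
\end{proof}

We close with the two examples promised in the introduction.

\begin{example}\label{ex:rank2}
Let $x$ be the hyperplane class on $\PP^n$, and let $0<\theta<\pi/(n+1)$. Represent $\zeta^2-2\cos\theta\,x\zeta+x^2$ by
$$f=\zeta^2-2\cos\theta\,x\zeta+x^2-\sin^2\theta\,h^2.$$
The values $x_0>\dotsb>x_n$ of $x$ at the fixed points can be any decreasing rational numbers, since rescaling $\xi$ does not affect the criterion. We have $i_p(q)=q-p$ for $q\ge p$. The inequalities of Proposition~\ref{prop:check}(1) say that $\lambda_{p,1}$ and $\lambda_{p,2}$ decrease with $p$, and that $\lambda_{p+2,1}\le\lambda_{p,2}$. If $x_p=\cos\varphi_p$ with $\varphi_p=(p+\frac12)\pi/(n+1)$, then the roots are $\cos(\varphi_p\mp\theta)$, and all of these inequalities are strict. They persist for nearby rational $x_p$, so Theorem~\ref{thm:main} applies.

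The bound on $\theta$ is optimal. If $\pi/(n+1)<\theta<\pi$, then there is $s>0$ with $\arg(s+e^{\mathrm i\theta})=\pi/(n+1)$, and then $(\zeta+sx)^{n+1}=0$. The same angle appears in Schoenberg's theorem on multiply positive sequences \cite{Schoenberg}.

For $n\ge3$, these classes have no split representative on the fan of $\PP^n$. For a split polynomial of rank $2$, the difference of the roots is a linear form up to sign on each cone. Any three rays lie in a common cone, so the signs can be chosen consistently. The discriminant would then be a nonnegative multiple of $x^2$.
\end{example}

\begin{example}\label{ex:abstract}
Let $X$ be the bundle of rank $2$ quotients of $\mathcal O(1)\oplus\mathcal O^{\oplus2}$ on $\PP^1$. This is a smooth toric threefold, and its universal quotient $\mathcal E$ is a globally generated toric vector bundle. Let $x=c_1(\mathcal E)$, and let $z$ be the class of a fiber. The nef cone is spanned by $x$ and $z$, the cohomology ring is $\R[x,z]/(z^2,x(x-z)^2)$, and $c_2(\mathcal E)=x(x-z)$.

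The quotient $A=\R[x,z]/(x^2,z^2)$ is the cohomology ring of $\PP^1\times\PP^1$, so the ample cone of $X$ polarizes it. The corresponding projective bundle ring is $A[\zeta]/(\zeta^2-x\zeta-xz)$. In the basis $x,z,\zeta$, the form $Q(\zeta\,\cdot,\cdot)$ has the matrix
$$\begin{pmatrix}0&1&0\\1&0&1\\0&1&1\end{pmatrix},$$
which has two positive eigenvalues. So the Hodge--Riemann relations fail for all classes near $\zeta$. Even for globally generated bundles, a ring homomorphism which preserves nef classes cannot replace the holomorphic map in Theorem~\ref{thm:main}.
\end{example}

\end{document}
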